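\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{problem}[definition]{Problem}
\newtheorem{assumption}[definition]{Assumption}
\newenvironment{pf}[1][Proof]{\noindent{\it #1:} }{\hfill$\Box$\medskip}

\def\R{\mathbb R}
\def\eps{\varepsilon}

\begin{document}

\title{\bf Dual adjacency matrices and\\
the Erd\H{o}s--Ko--Rado problem\\ for Hermitean polar spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Gamma$ denote the dual polar graph on the generators of the
Hermitean polar space $H(2D-1,q^2)$. We show that for every prime power
$q$ and every odd $D\geq5$, the largest sets of mutually intersecting
generators are precisely the sets of all generators through a point.
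This is the case of the Erd\H{o}s--Ko--Rado problem for polar spaces
that was left open by Pepe, Storme and Vanhove. For $t\geq2$ and
$D\geq60t^3$ we also determine the largest sets of generators that
mutually meet in dimension at least $t$, in both $H(2D-1,q^2)$ and
$H(2D,q^2)$. The proofs rest on the tridiagonal action of the dual
adjacency matrices on the standard module of $\Gamma$.
\end{abstract}

\section{Introduction}

In \cite{EKR} Erd\H{o}s, Ko and Rado found the maximum size of an
intersecting family of $k$-sets. Wilson \cite{W} obtained the exact
range of their theorem for $t$-intersecting families by an eigenvalue
argument, and Frankl and Wilson \cite{FW} treated vector spaces. In
\cite{St1} Stanton applied the eigenvalue bound to the generators of a
finite classical polar space. In \cite{PSV} Pepe, Storme and Vanhove
classified the largest intersecting sets of generators in every such
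space, with one exception: the Hermitean space $H(2D-1,q^2)$ for odd
$D\geq5$.

\medskip
\noindent
In the exceptional case the generators through a point form an
intersecting set whose size has order $q^{(D-1)^2}$, while the
eigenvalue bound has order $q^{D(D-1)}$. In \cite{IM1} Ihringer and
Metsch lowered the upper bound to order $q^{(D-1)^2+1}$, and Metsch
\cite{Me} refined it further. There is a second natural example, the
ball of radius $(D-1)/2$ in the dual polar graph. For $D=3$ the ball is
the largest example \cite{PSV}. For $D=5$ the two examples have the same
leading term $q^{16}$; when $q=2$ the ball has $93435$ elements and a
point lies on $114939$ generators. Concerning $t$-intersecting sets,
Ihringer and Metsch \cite{IM2} found the largest ones when $D-t$ is at
most a constant multiple of $\sqrt D$. We know of no exact result for
the Hermitean spaces with fixed $t\geq2$ and large $D$.

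\medskip
\noindent
In \cite{IT} Ito and Terwilliger constructed an action of the
$q$-tetrahedron algebra on the standard module of certain
distance-regular graphs, among them the Hermitean forms graph. Their
idea is to normalize the dual adjacency matrix so that its eigenvalues
form a geometric progression, and to combine this with its block
tridiagonal action on the eigenspaces of the adjacency matrix. In this
way the intersection numbers come to control operators on the entire
standard module.

\medskip
\noindent
Similar features appear in the dual polar graph $\Gamma$ of
$H(2D-1,q^2)$. The eigenspace that spoils the eigenvalue bound belongs to
a second $Q$-polynomial structure of $\Gamma$, whose dual eigenvalues
are geometric with ratio $-q^{-1}$. We do not need the $q$-tetrahedron
algebra itself. Instead we add up the dual adjacency matrices over all
base vertices in an intersecting set $Y$. The sum is diagonal, so it
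preserves the vectors supported on $Y$. It is also block tridiagonal,
and its blocks are bounded in terms of the Krein parameters. We show
that when $Y$ is large these two properties force the sum to vanish.
This settles the exceptional case for all $q$ and all odd $D\geq5$. A
similar argument determines the largest $t$-intersecting sets in all
Hermitean polar spaces of rank $D\geq60t^3$.

\medskip
\noindent
Several ingredients come from elsewhere. The matrix $B$ of Section 5 is
the analog of Wilson's matrix \cite{W}; Tanaka \cite{Ta2} has studied
such matrices for general Leonard systems. Bounding a high moment and
then applying H\"older's inequality, as we do in Section 6, is familiar
from the analysis of Boolean functions \cite{KKL}. Ellis, Kindler and
Lifshitz \cite{EKL} used inequalities of that kind on intersection
problems for linear maps. Improving an eigenvalue bound by considering
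triples of vertices is in the spirit of Schrijver \cite{Sch}.

\medskip
\noindent
Here is an outline. Sections 2, 3 describe $\Gamma$ and its second
$Q$-polynomial structure. Section 4 contains the norm estimates for the
dual adjacency matrices. In Section 5 we reduce the problem to showing
that certain projections vanish. Section 6 treats $t\geq2$. In Section 7
we derive some inequalities for $t=1$, and in Section 8 we use them to
prove our main result, Theorem \ref{thm:main}. Section 9 lists some open
problems.

\section{The Hermitean dual polar graph; preliminaries}

In this section we set up notation; see \cite{BCN} for background. Fix a
prime power $q$ and an integer $D\geq4$. Consider a vector space of
dimension $2D$ over the field of order $q^2$, with a nondegenerate
Hermitean form. Its totally isotropic subspaces of dimension $D$ are the
{\it generators} of $H(2D-1,q^2)$. Let $X$ denote the set of generators.
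The graph $\Gamma$ has vertex set $X$ and distance function
$\partial(x,y)=D-\dim(x\cap y)$. Abbreviate $[i]=(q^{2i}-1)/(q^2-1)$. By
\cite[Theorem 9.4.3]{BCN} the graph $\Gamma$ is distance-regular with
valency $k=q[D]$, intersection numbers
\begin{equation}\label{eq:int}
c_i=[i],\qquad a_i=(q-1)[i],\qquad b_i=q([D]-[i]),
\end{equation}
and eigenvalues $q[D-i]-[i]$ $(0\leq i\leq D)$. We write $A_i$ for the
$i$th distance matrix, $k_i$ for its row sum, and $A=A_1$.

\medskip
\noindent
We view the standard module $V=\R^X$ as an algebra of functions under
the pointwise product. We give it the inner product
\[
\langle u,v\rangle=|X|^{-1}\sum_{x\in X}u(x)v(x),
\]
with norm $\|\cdot\|$.

\begin{definition}\rm
Let $0\leq t\leq D$. A set $Y\subseteq X$ is {\it $t$-intersecting}
whenever $\dim(x\cap y)\geq t$ for all $x,y\in Y$. A {\it $t$-star} is
the set of generators containing a given totally isotropic subspace of
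dimension $t$. It is $t$-intersecting and has size
\[
n_t=\prod_{i=1}^{D-t}(q^{2i-1}+1).
\]
In particular $|X|=n_0$.
\end{definition}

\noindent
We will recognize stars by the following result. The inequality is due
to Brouwer, Godsil, Koolen and Martin, and the case of equality to
Tanaka.

\begin{lemma}\label{lem:width}
{\rm \cite{BGKM}, \cite[Theorem 1]{Ta1}}
Let $Y$ denote a nonempty subset of $X$. Let $w$ denote the largest
distance between two elements of $Y$. Let $w^*$ denote the largest $i$
such that the characteristic vector of $Y$ has a nonzero projection on
the eigenspace for $q[D-i]-[i]$. Then $w+w^*\geq D$. If equality holds
then $Y$ is a $w^*$-star.
\end{lemma}

\section{The second $Q$-polynomial structure}

The facts in this section are known in substance \cite{BI,BCN,St2}. We
derive them in the form that we need. Put $b=-q$ and
\[
\theta_j=\frac{1-q-b^j-b^{2D+1-j}}{q^2-1}\qquad(0\leq j\leq D).
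\]
Then $\theta_{2i}=q[D-i]-[i]$ and $\theta_{2i+1}=q[i]-[D-i]$, so the
$\theta_j$ are the eigenvalues of $\Gamma$. Throughout, $E_j$ denotes
the primitive idempotent for $\theta_j$. Note that $\theta_1$ is the
least eigenvalue and $\theta_2$ is the second largest. Define
\[
G(s)=\sum_{i=0}^Ds^iA_i .
\]

\begin{lemma}\label{lem:gen}
For $0\leq j\leq D$ we have $G(s)E_j=P_j(s)E_j$, where
\[
P_j(s)=\prod_{i=0}^{j-1}(1-b^is)\prod_{i=1}^{D-j}(1-b^{j+2i-1}s).
\]
\end{lemma}
\begin{pf}
The coefficient of $A_i$ in $AG(s)$ is $c_is^{i-1}+a_is^i+b_is^{i+1}$.
By (\ref{eq:int}),
\[
(q^2-1)s\,(A-ksI)\,G(s)=(1-s)(1-bs)\bigl(G(b^2s)-G(s)\bigr).
\]
So the eigenvalue $P(s)$ of $G(s)$ on $E_jV$ satisfies
\[
(1-b^js)(1-b^{2D+1-j}s)P(s)=(1-s)(1-bs)P(b^2s).
\]
This equation and $P(0)=1$ determine the coefficients of $P$
recursively, and $P_j$ is a solution.
\end{pf}

\begin{corollary}\label{cor:gen}
The following (i)--(iii) hold.
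\begin{enumerate}
\item[(i)] $A_DE_j=k_D\lambda_jE_j$, where $\lambda_j=b^{j(j-1)/2-jD}$.
The numbers $|\lambda_j|$ strictly decrease for $0\leq j\leq D$.
\item[(ii)] $|X|E_1=mG(b^{-1})$, where $m$ is the rank of $E_1$.
\item[(iii)] For $2t<D$, the characteristic vector of a $t$-star lies in
$E_0V+E_2V+\cdots+E_{2t}V$.
\end{enumerate}
\end{corollary}
\begin{pf}
(i) Compare the coefficients of $s^D$ in $P_j$ and $P_0$.

\noindent
(ii) We have $P_j(b^{-1})=0$ for $j\neq1$. Now take traces.

\noindent
(iii) Sum the matrices $\chi\chi^{\top}$ over the characteristic vectors
$\chi$ of all $t$-stars. The $(x,y)$-entry of the sum counts the
$t$-dimensional subspaces of $x\cap y$, so it is a polynomial of degree
$t$ in $b^{-2\partial(x,y)}$. Hence the sum is a linear combination of
the $G(b^{-2i})$ with $0\leq i\leq t$. For these $i$ we have
$P_j(b^{-2i})=0$ whenever $j$ is odd or $j>2t$. So $E_j\chi=0$ for such
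$j$.
\end{pf}

\noindent
Put $F_j=|X|E_j$. The Krein parameters are defined by
$F_i\circ F_j=\sum_\ell q^\ell_{ij}F_\ell$, where $\circ$ is the
entrywise product. They are nonnegative, and the vanishing of
$q^\ell_{ij}$ does not depend on the order of $i,j,\ell$.

\begin{lemma}\label{lem:krein}
We have $m=q(q^{2D-1}+1)/(q+1)$. For $0\leq i\leq D-2$,
\begin{equation}\label{eq:rec}
F_1\circ F_i=(m-c^*_{i-1})F_{i-1}+c^*_{i+1}F_{i+1},
\end{equation}
where the first term is omitted for $i=0$ and
\begin{equation}\label{eq:cstar}
c^*_j=b^{j-1}\,\frac{b^j-1}{b-1}\cdot\frac{1+q^{1-2D}}{1+q^{2j-1-2D}}.
\end{equation}
\end{lemma}
\begin{pf}
By Corollary \ref{cor:gen}(ii) we have $F_1\circ G(s)=mG(s/b)$. Therefore
$mP_\ell(s/b)=\sum_jq^\ell_{1j}P_j(s)$. The $P_j$ are linearly
independent, since the matrices $G(s)$ span the Bose--Mesner algebra. We
have $P_0(s/b)=P_1(s)$, and for $1\leq\ell\leq D-1$,
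\[
P_\ell(s/b)=\gamma_\ell P_{\ell-1}(s)+(1-\gamma_\ell)P_{\ell+1}(s),
\qquad\gamma_\ell=\frac{1-b^\ell}{b^{2D+1-\ell}-b^\ell}.
\]
Indeed, after removing common factors this reads
\[
1-s/b=\gamma_\ell(1-b^{2D-\ell}s)+(1-\gamma_\ell)(1-b^{\ell-1}s).
\]
This gives $q^\ell_{1j}$ for all $\ell<D$. By symmetry $q^D_{1i}=0$ for
$i\leq D-2$. Since $q^1_{10}=1$ we get $m=\gamma_1^{-1}$ and
$c_j^*=\gamma_j/\gamma_1$.
\end{pf}

\noindent
From (\ref{eq:cstar}) we see that $1\leq c_j^*\leq q^{2j-2}$ for
$1\leq j\leq D-1$, and that
\begin{equation}\label{eq:cbound}
c_2^*\leq q(q-1),\qquad c_3^*\leq q^2(q^2-q+1),\qquad
c_4^*\leq q^3(q-1)(q^2+1).
\end{equation}

\section{The dual adjacency matrices}

For $x\in X$ let $A^*(x)$ denote the diagonal matrix whose $(y,y)$-entry
is $b^{-\partial(x,y)}$. This is the dual adjacency matrix at $x$,
normalized in the manner of \cite{IT} so that its eigenvalues are powers
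of $b$. By Corollary \ref{cor:gen}(ii), the linear combinations of the
$A^*(x)$ are exactly the maps $u\mapsto gu$ with $g\in E_1V$. In this
section we estimate these maps, and their analogs for $E_jV$ with $j$
odd. The first lemma is a form of the Krein condition; compare
\cite{CGS}.

\begin{lemma}\label{lem:norm}
For $u\in E_iV$ and $v\in E_jV$ we have
$\|E_\ell(uv)\|^2\leq q^\ell_{ij}\|u\|^2\|v\|^2$.
\end{lemma}
\begin{pf}
We may assume that $u$ and $v$ belong to orthonormal bases $\{u_r\}$ of
$E_iV$ and $\{v_s\}$ of $E_jV$. Then $\sum_ru_r(x)u_r(y)=(F_i)_{xy}$,
and likewise for $j$. So for $z\in E_\ell V$,
\[
\langle uv,z\rangle^2\leq\sum_{r,s}\langle u_rv_s,z\rangle^2
=|X|^{-2}z^{\top}(F_i\circ F_j)z=q^\ell_{ij}\|z\|^2 .
\]
Take $z=E_\ell(uv)$.
\end{pf}

\begin{corollary}\label{cor:tri}
Let $g\in E_1V$ with $\|g\|=1$. Let $u\in E_iV$ with $0\leq i\leq D-2$.
Then $gu\in E_{i-1}V+E_{i+1}V$, where $E_{-1}=0$. Moreover
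\[
\|E_{i+1}(gu)\|^2\leq c^*_{i+1}\|u\|^2,\qquad
\|E_{i-1}(gu)\|^2\leq c^*_i\|u\|^2 .
\]
\end{corollary}
\begin{pf}
The first two assertions follow from (\ref{eq:rec}) and Lemma
\ref{lem:norm}. Multiplication by $g$ is self-adjoint, so its block from
$E_iV$ to $E_{i-1}V$ has the same norm as its block from $E_{i-1}V$ to
$E_iV$.
\end{pf}

\begin{corollary}\label{cor:powers}
Assume $D\geq5$, and let $g\in E_1V$ with $\|g\|=1$. Then
$g^2-1\in E_2V$ and $\|g^2-1\|^2\leq c_2^*$. Also
$g^4\in E_0V+E_2V+E_4V$, and its three components have norms at most
\[
1+c_2^*,\qquad(1+c_2^*+c_3^*)\sqrt{c_2^*},\qquad\sqrt{c_2^*c_3^*c_4^*}.
\]
\end{corollary}
\begin{pf}
Apply Corollary \ref{cor:tri} three times, starting from $g$. At the
middle step the components of $g^3$ in $E_1V$ and $E_3V$ have norms at
most $1+c_2^*$ and $\sqrt{c_2^*c_3^*}$.
\end{pf}

\begin{lemma}\label{lem:odd}
Let $j$ be odd and $j\leq n\leq D-1$. Let $g\in E_jV$ with $\|g\|=1$.
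Then the following (i), (ii) hold.
\begin{enumerate}
\item[(i)] For $i\leq n-j$ we have $E_\ell(gE_iV)=0$ unless $\ell-i$ is
odd and $|\ell-i|\leq j$.
\item[(ii)] For $u\in E_0V+\cdots+E_{n-j}V$ we have
$\|gu\|^2\leq q^{(j-1)D+3jn}\|u\|^2$.
\end{enumerate}
\end{lemma}
\begin{pf}
By (\ref{eq:rec}), the $j$th entrywise power $F_1^{\circ j}$ is a
nonnegative combination of $F_0,\ldots,F_j$ in which $F_j$ has
coefficient $c_1^*\cdots c_j^*\geq1$. So $q^\ell_{ij}$ is at most the
coefficient of $F_\ell$ in $F_1^{\circ j}\circ F_i$. This coefficient is
a weighted count of the walks from $i$ to $\ell$ with $j$ steps $\pm1$.
With Lemma \ref{lem:norm} this gives (i).

A downward step has weight at most $m\leq q^{2D}$, and an upward step
has weight at most $q^{2n-2}$. If $\ell>i$ then at most $(j-1)/2$ steps
go down. So the block of multiplication by $g$ from $E_iV$ to $E_\ell V$
has squared norm at most $2^jq^{(j-1)D+j(2n-2)}$. By self-adjointness
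the same holds for $\ell<i$. There are at most $j+1$ nonzero block
diagonals, and $(j+1)^22^j\leq q^{3j}$. This gives (ii).
\end{pf}

\section{The matrix $B$}

Throughout this section $t$ is an integer with $1\leq t<D/2$. We first
reduce to sets of size exactly $n_t$.

\begin{lemma}\label{lem:reduce}
Suppose that every $t$-intersecting set of size $n_t$ is a $t$-star.
Then no $t$-intersecting set is larger.
\end{lemma}
\begin{pf}
A larger one would contain two distinct $t$-stars with $n_t-1$ common
elements. But two distinct $t$-stars have at most $n_{t+1}<n_t-1$
elements in common.
\end{pf}

\begin{definition}\label{def:B}\rm
Let $\Phi$ denote the polynomial of degree less than $t$ such that
$\Phi(\theta_{2i})=-\lambda_{2i}^{-1}$ for $1\leq i\leq t$. Put
$B=k_D^{-1}A_D\Phi(A)$. The eigenvalue of $B$ on $E_jV$ is
$\Lambda_j=\lambda_j\Phi(\theta_j)$. Put
$J=\{0,1,\ldots,D\}\setminus\{0,2,\ldots,2t\}$.
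\end{definition}

\noindent
The matrix $B$ is a linear combination of $A_{D-t+1},\ldots,A_D$. So if
$Y$ is $t$-intersecting then
\begin{equation}\label{eq:iso}
\langle u,Bv\rangle=0\qquad\mbox{for all $u,v\in V$ supported on $Y$.}
\end{equation}

\begin{lemma}\label{lem:B}
Let $Y$ denote a $t$-intersecting set of size $n_t$, with characteristic
vector $f$. Then
\begin{equation}\label{eq:B}
\sum_{j\in J}(1+\Lambda_j)\|E_jf\|^2=0 .
\end{equation}
If $E_jf=0$ for all $j\in J$, then $Y$ is a $t$-star.
\end{lemma}
\begin{pf}
Put $\alpha=n_t/|X|$. By (\ref{eq:iso}) we have
$\langle f,(I+B)f\rangle=\alpha$. Since $\Lambda_{2i}=-1$ for
$1\leq i\leq t$, the sum in (\ref{eq:B}) equals
$\alpha-(1+\Lambda_0)\alpha^2$. This does not depend on $Y$, and it
vanishes for a $t$-star by Corollary \ref{cor:gen}(iii). For the last
assertion apply Lemma \ref{lem:width}, noting that $w\leq D-t$ and
$w^*\leq t$.
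\end{pf}

\section{The $t$-intersecting sets for $t\geq2$}

For odd $j<2t$ the coefficient $1+\Lambda_j$ in (\ref{eq:B}) can be
large and negative. In this section we use Lemma \ref{lem:odd} to show
that the corresponding projections of $f$ are too small to matter.

\begin{theorem}\label{thm:t}
Assume $t\geq2$ and $D\geq60t^3$. Then a $t$-intersecting set of
generators of $H(2D-1,q^2)$ has size at most $n_t$, with equality if and
only if it is a $t$-star.
\end{theorem}

\noindent
Two lemmas prepare the proof.

\begin{lemma}\label{lem:Lambda}
With $t,D$ as in Theorem \ref{thm:t}, we have $|\Lambda_j|\leq1/2$ for
$j>2t$, and $|\Lambda_j|\leq q^{(2t-j)D+2t^2-t}$ for $j<2t$.
\end{lemma}
\begin{pf}
For $1\leq i\leq t-1$ we have
$\theta_{2i}-\theta_{2i+2}\geq q^{2D-2t+1}$. Any two eigenvalues differ
by at most $2k\leq q^{2D+1}$. So Lagrange interpolation gives
\[
|\Lambda_j|\leq tq^{2t(t-1)}|\lambda_j/\lambda_{2t}|
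\leq q^{2t^2-t}|\lambda_j/\lambda_{2t}| .
\]
By Corollary \ref{cor:gen}(i), the last quotient is at most $q^{2t-D}$
for $j>2t$, and at most $q^{(2t-j)D}$ for $j<2t$.
\end{pf}

\begin{lemma}\label{lem:small}
With $t,D$ as in Theorem \ref{thm:t}, let $f$ denote the characteristic
vector of a set of size $n_t$. Put $r=\sum_{i\in J}E_if$. Then for odd
$j<2t$,
\[
\|E_jf\|^2\leq4q^{(j-2t)D-D/2+27t^3+t^2}\|r\|^2 .
\]
\end{lemma}
\begin{pf}
Put $\alpha=n_t/|X|$, so that $q^{-2tD}\leq\alpha\leq q^{t^2-2tD}$. Put
$h=f-r$, so that $\|h\|^2\leq\alpha$. Let $g\in E_jV$ with $\|g\|=1$.
By Lemma \ref{lem:odd}(i) we have $\langle h^2,g\rangle=0$. Since
$f^2=f$,
\[
\langle f,g\rangle=\langle f^2-h^2,g\rangle=\langle(f+h)g,r\rangle
\leq(\|fg\|+\|hg\|)\,\|r\| .
\]
By Lemma \ref{lem:odd}(ii) with $n=4t$ we have
$\|hg\|^2\leq\alpha q^{(j-1)D+24t^2}$. Next put $\ell=4t$, and note
that $j\ell<D$. Applying Lemma \ref{lem:odd}(ii) to
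$1,g,\ldots,g^{\ell-1}$ in turn, we get
$\|g^\ell\|^2\leq q^{\ell(j-1)D+3j^2\ell(\ell+1)/2}$. By H\"older's
inequality,
\[
\|fg\|^2\leq\alpha^{1-1/\ell}\|g^\ell\|^{2/\ell}
\leq\alpha\,q^{D/2+(j-1)D+27t^3}.
\]
This bound exceeds the one for $\|hg\|^2$. Now maximize
$\langle f,g\rangle$ over $g$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{thm:t}]
Let $Y$ denote a $t$-intersecting set of size $n_t$, and let $f,r$ be as
in Lemma \ref{lem:small}. By (\ref{eq:B}) and the two lemmas,
\[
\tfrac12\|r\|^2\leq\sum_{j<2t,\ j\ {\rm odd}}|\Lambda_j|\,\|E_jf\|^2
\leq4t\,q^{27t^3+3t^2-t-D/2}\|r\|^2\leq\tfrac14\|r\|^2 .
\]
So $r=0$. Lemmas \ref{lem:B} and \ref{lem:reduce} finish the proof.
\end{pf}

\begin{corollary}
Assume $t\geq2$ and $D\geq60t^3$. Then a $t$-intersecting set $Y$ of
generators of $H(2D,q^2)$ has size at most
$\prod_{i=1}^{D-t}(q^{2i+1}+1)$. Equality holds if and only if $Y$
consists of all generators that contain a given totally isotropic
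subspace of dimension $t$.
\end{corollary}
\begin{pf}
View $H(2D,q^2)$ as a hyperplane section of $H(2D+1,q^2)$. Each
generator of the larger space contains exactly one generator of the
smaller space, and each of the latter occurs $q+1$ times. So $Y$ lifts
to a $t$-intersecting set of size $(q+1)|Y|$, and Theorem \ref{thm:t}
gives the bound. In the case of equality the lift is the star of some
subspace $W$. Each element of $Y$ is the intersection of two of its
lifts, so it contains $W$. The generators containing $W$ attain the
bound, and the result follows.
\end{pf}

\section{Some inequalities for intersecting sets}

For the rest of the paper $t=1$. Here we want every $D$ and $q$, so we
need sharper estimates. Put
\[
\alpha=(q^{2D-1}+1)^{-1}=n_1/|X|,\qquad\eps=q^{2-D}.
\]
We have $\Lambda_j=q^{2D-1}\lambda_j$. In particular
$\Lambda_1=(-1)^Dq^{D-1}$, $\Lambda_2=-1$, and $|\Lambda_j|\leq\eps$ for
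$j\geq3$. In this section we draw consequences from the following
assumption, which will turn out to be impossible.

\begin{assumption}\label{as}\rm
The integer $D\geq5$ is odd. The set $Y$ is $1$-intersecting of size
$n_1$, and its characteristic vector $f$ satisfies $E_1f\neq0$.
\end{assumption}

\noindent
We rescale the inner product by $(u,v)=\alpha^{-1}\langle u,v\rangle$
and write $|u|^2=(u,u)$. Thus $(f,u)$ is the average of $u$ over $Y$.
Define
\[
g=\frac{E_1f}{\|E_1f\|},\qquad\tau=(f,g),\qquad S=(f,g^2),\qquad
w_j=|E_jf|^2 .
\]
Multiplication by $g$ is a positive multiple of $\sum_{x\in Y}A^*(x)$.
We have $\tau>0$, $S\geq\tau^2$, and $E_1f=\alpha\tau g$. Also
$w_0=\alpha$, $w_1=\alpha\tau^2$, and $\sum_jw_j=1$. Next define
\[
\nu_j=\frac{\eps-\Lambda_j}{1+\eps},\qquad
C=\sum_{j=2}^D\nu_jE_j,\qquad\delta=\frac{\eps}{1+\eps}.
\]
Since $D$ is odd we have $\Lambda_3=\eps$, $0<\Lambda_4<\eps$, and
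$|\Lambda_j|\leq q^{9-3D}\leq\eps^2$ for $j\geq5$. So $\nu_2=1$,
$\nu_3=0$, and $0\leq\nu_j\leq\eps$ for $j\geq4$. In particular $C$ is
positive semidefinite. Put
\begin{equation}\label{eq:L}
L=\frac1{\alpha\nu_1}=\frac{(q^{2D-1}+1)(1+\eps)}{q^{D-1}+\eps}
\geq q^D+q^2-1 .
\end{equation}
Finally define $\psi=fg/\tau$ and
\[
\Omega=(f,Cf),\qquad\zeta=\sum_{j\geq4}\nu_jw_j,\qquad
Z=\sum_{j\geq4}\nu_j|E_j\psi|^2 .
\]
Thus $w_2=\Omega-\zeta$. The vector $\psi$ is supported on $Y$, so
(\ref{eq:iso}) applies to it.

\begin{lemma}\label{lem:gram}
With reference to Assumption \ref{as}, the following (i)--(iv) hold.
\begin{enumerate}
\item[(i)] $\Omega=1-\alpha-\tau^2/L$ and $(\psi,Cf)=1-\alpha-S/L$.
\item[(ii)]
$\tau^2(\psi,C\psi)\leq(1-\alpha)\tau^2+\delta(S-\tau^2)-S^2/L$.
\item[(iii)] $(S-\tau^2)/L\leq\delta\Omega/(1-\alpha)\leq\eps\Omega$.
\item[(iv)] $\sqrt Z\leq\sqrt\zeta+\delta\sqrt L/(2\tau)$.
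\end{enumerate}
\end{lemma}
\begin{pf}
We have $\sum_{j=0}^D\nu_jE_j=(\eps I-B)/(1+\eps)$ and
$-\alpha\nu_0=1-\alpha-\delta$. So by (\ref{eq:iso}), for $u,v$
supported on $Y$,
\begin{equation}\label{eq:C}
(u,Cv)=\delta(u,v)+(1-\alpha-\delta)(u,f)(v,f)-\nu_1(E_1u,E_1v).
\end{equation}
Now $(\psi,f)=1$, $|\psi|^2=S/\tau^2$, and $(\psi,E_1f)=\alpha S$. By
the Cauchy--Schwarz inequality $|E_1\psi|^2\geq\alpha S^2/\tau^2$.
Inserting these in (\ref{eq:C}) gives (i), (ii).

Put $\varphi=\psi-f$ and $s=(S-\tau^2)/L$. By (i), (ii),
\[
(\varphi,Cf)=-s,\qquad(\varphi,C\varphi)\leq Ls(\delta-s)/\tau^2 .
\]
Since $C$ is positive semidefinite, $s^2\leq\Omega Ls(\delta-s)/\tau^2$.
This gives $s(\Omega+\tau^2/L)\leq\delta\Omega$, which is the first
inequality in (iii). The second holds since $(1+\eps)(1-\alpha)\geq1$.
Finally $(\varphi,C\varphi)\leq L\delta^2/(4\tau^2)$, and (iv) follows
by the triangle inequality.
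\end{pf}

\noindent
The next lemma is where the tridiagonal action enters.

\begin{lemma}\label{lem:four}
With reference to Assumption \ref{as},
\begin{align}
S-1&\leq\sqrt{c_2^*\Omega/\alpha},\label{eq:m2}\\
(f,g^3)&\leq\tau+\tau\sqrt{c_2^*\bigl((\psi,C\psi)-Z\bigr)/\alpha},
\label{eq:m3}\\
(f,g^4)&\leq1+c_2^*+(1+c_2^*+c_3^*)\sqrt{c_2^*\Omega/\alpha}
+\sqrt{c_2^*c_3^*c_4^*w_4/\alpha},\label{eq:m4}\\
(\psi,Cf)&\leq\alpha(S-1)+\sqrt{\zeta Z}+\sqrt{c_3^*w_2w_3}/\tau .
\label{eq:key}
\end{align}
\end{lemma}
\begin{pf}
For the first three inequalities, apply Corollary \ref{cor:powers} and
the Cauchy--Schwarz inequality to $(f,g^2-1)$, $(\psi,g^2-1)$, and
$(f,g^4)$. Here we use $w_2\leq\Omega$ and
$|E_2\psi|^2=(\psi,C\psi)-Z$.

For the last one, note that
$(\psi,Cf)\leq(\psi,E_2f)+\sqrt{\zeta Z}$. By Corollary \ref{cor:tri},
\[
\tau(\psi,E_2f)=(f,gE_2f)=(E_1f,gE_2f)+(E_3f,gE_2f).
\]
The first summand equals $\alpha\tau(g^2,E_2f)=\alpha\tau(S-1)$. The
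second is at most $\sqrt{c_3^*w_2w_3}$.
\end{pf}

\noindent
Inequality (\ref{eq:m2}) bounds $\Omega$ from below, and (\ref{eq:key})
bounds it from above.

\begin{lemma}\label{lem:lower}
With reference to Assumption \ref{as}, we have $\Omega>1/(q+1)$.
\end{lemma}
\begin{pf}
Suppose not. By Lemma \ref{lem:gram}(i), line (\ref{eq:L}), and
$L\alpha<1$,
\[
S-1\geq\tau^2-1\geq\frac{Lq}{q+1}-2\geq\frac{q^{D+1}}{q+1}.
\]
Now (\ref{eq:m2}) and (\ref{eq:cbound}) give
$q^{2D+2}\leq q(q^2-1)(q^{2D-1}+1)$, which is false.
\end{pf}

\begin{lemma}\label{lem:upper}
With reference to Assumption \ref{as}, put $\kappa=c_3^*/L$ and
$p=L\tau^{-2}\sum_{j\geq4}w_j$. Given $\Omega_1$ with
$0<\Omega_1\leq\Omega$, put
\[
a=1-\eps-\frac1{\Omega_1}
\Bigl(\frac{1-(1-\eps)\Omega_1}{\nu_1}+\frac{\eps^2}4\Bigr),
\qquad a'=\frac{5\eps}{4\Omega_1}.
\]
Then the following (i)--(iv) hold.
\begin{enumerate}
\item[(i)] $w_4/(1-\Omega)\leq p\leq1/(1-\eps)$.
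\item[(ii)] $a-a'p\leq\sqrt{\kappa/\Omega}\,\bigl(1-(1-\eps)p/2\bigr)$.
\item[(iii)] If $2a'\leq(1-\eps)a$ then $\Omega\leq\kappa/a^2$.
\item[(iv)] If $\Omega_1=1/(q+1)$ then
$a\geq1-\eps-\eps(1+\eps)^2-(q+1)\eps^2/4$.
\end{enumerate}
\end{lemma}
\begin{pf}
From $\sum_jw_j=1$ and Lemma \ref{lem:gram}(i) we obtain
\begin{equation}\label{eq:w3}
w_3=\tau^2/L-\alpha\tau^2-\sum_{j\geq4}(1-\nu_j)w_j .
\end{equation}
So $0\leq w_3/\tau^2\leq(1-(1-\eps)p)/L$. Together with
$\tau^2/L\leq1-\Omega$ this gives (i). It also shows that the last term
of (\ref{eq:key}) is at most $\sqrt{\kappa\Omega}\,(1-(1-\eps)p/2)$.

Put $H=(\psi,Cf)$. By Lemma \ref{lem:gram}(i),(iii) we have
$H\geq(1-\eps)\Omega$ and $\alpha S\leq(1-H)/\nu_1$. Since
$\zeta\leq\eps p\tau^2/L\leq\eps p$, Lemma \ref{lem:gram}(iv) gives
\[
\sqrt{\zeta Z}\leq\eps p+\tfrac12\eps\sqrt{\eps p}
\leq\tfrac14(5\eps p+\eps^2).
\]
Insert these bounds in (\ref{eq:key}) and divide by $\Omega$ to get
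(ii). Under the hypothesis of (iii), the left side of (ii) is at least
$a(1-(1-\eps)p/2)$, which is positive. So $a\leq\sqrt{\kappa/\Omega}$.
Part (iv) follows from $(q+\eps)/\nu_1\leq\eps(1+\eps)^2$.
\end{pf}

\section{The Erd\H{o}s--Ko--Rado theorem for $H(2D-1,q^2)$}

We come to the main result. For even $D$ it is due to Stanton \cite{St1}
and Pepe, Storme and Vanhove \cite{PSV}.

\begin{theorem}\label{thm:main}
Let $q$ denote a prime power and let $D\geq4$. Let $Y$ denote a set of
generators of $H(2D-1,q^2)$, any two of which meet nontrivially. Then
\[
|Y|\leq(q+1)(q^3+1)\cdots(q^{2D-3}+1).
\]
Equality holds if and only if $Y$ is the set of all generators through a
point.
\end{theorem}

\noindent
The proof will follow three lemmas, which between them exclude
Assumption \ref{as}. All decimals below are rounded in the direction
that keeps the inequality valid.

\begin{lemma}\label{lem:seven}
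Assumption \ref{as} cannot hold with $D\geq7$.
\end{lemma}
\begin{pf}
Here $\eps\leq1/32$ and $(q+1)\eps\leq3/32$. By Lemma \ref{lem:lower} we
may take $\Omega_1=1/(q+1)$ in Lemma \ref{lem:upper}. Then $a\geq0.93$
and $a'p\leq0.13$, so $\kappa/\Omega\geq0.64$. But (\ref{eq:cbound}) and
(\ref{eq:L}) give $\kappa/\Omega\leq q^2(q^3+1)/q^D\leq9/32$.
\end{pf}

\noindent
For $D=5$, lines (\ref{eq:cstar}) and (\ref{eq:L}) give
\begin{equation}\label{eq:kappa}
\kappa=\frac1{q+1}\cdot\frac{1+q^{-7}}{1+q^{-5}}<\frac1{q+1}.
\end{equation}
So the two bounds on $\Omega$ nearly coincide. We separate them using
the fourth power of $g$.

\begin{lemma}\label{lem:five}
Assumption \ref{as} cannot hold with $D=5$ and $q\geq3$.
\end{lemma}
\begin{pf}
We first bound $p$ and $\Omega$ from above. Suppose $q\geq4$, and take
$\Omega_1=1/(q+1)$ in Lemma \ref{lem:upper}. Then $a\geq1-2.06\eps$,
$a'\leq0.098$, $(1-\eps)/2\geq0.492$, and $\kappa/\Omega<1$. Therefore
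\begin{equation}\label{eq:pO}
p\leq5.3q^{-3},\qquad\Omega\leq(q+1)^{-1}(1-2.06q^{-3})^{-2}.
\end{equation}

Suppose $q=3$, so that $\alpha^{-1}=19684$, $\nu_1=547/7$, and
$L>251.8$. If $\Omega\leq0.275$ then $S\geq\tau^2\geq182.5$, contrary to
(\ref{eq:m2}). So we may take $\Omega_1=0.275$. Then $a\geq0.927$,
$a'\leq0.17$, $(1-\eps)/2\geq0.48$, and
$\sqrt{\kappa/\Omega}\leq0.954$. Lemma \ref{lem:upper} gives
$p\leq0.094$ and $\Omega\leq0.291$.

Next we bound $p$ from below. We have $(f,g^4)\geq\tau^4$ and
$\tau^2=L(1-\alpha-\Omega)$, so (\ref{eq:m4}) gives a lower bound on
$w_4$. For $q=3,4$ the outcome is as follows.

\medskip
\centerline{
\begin{tabular}{c|c|c|c|c|c|c}
$q$&$\alpha^{-1}$&$c_2^*,c_3^*,c_4^*\leq$&$\Omega\leq$&$\tau^2\geq$&
$w_4\geq$&$p\leq$\\ \hline
$3$&$19684$&$6,\ 63,\ 540$&$0.291$&$178.5$&$0.088$&$0.094$\\
$4$&$262145$&$12,\ 208,\ 3264$&$0.214$&$804$&$0.100$&$0.083$
\end{tabular}}

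\medskip
\noindent
By Lemma \ref{lem:upper}(i) we get $p\geq0.088/0.725>0.12$ for $q=3$,
and $p\geq0.1$ for $q=4$. Both contradict the last column.

Finally suppose $q\geq5$. By (\ref{eq:pO}) we have $\Omega\leq0.173$ and
$\Omega\leq1/q$. So $\tau^2\geq0.827q^5$ and $\tau^4\geq0.683q^{10}$. By
(\ref{eq:cbound}),
\[
1+c_2^*+c_3^*\leq q^4,\qquad c_2^*\Omega/\alpha\leq q^{10},\qquad
c_2^*c_3^*c_4^*/\alpha\leq q^{21}.
\]
Now (\ref{eq:m4}) gives
$\sqrt{q^{21}w_4}\geq0.683q^{10}-q^9-q^2\geq0.482q^{10}$. So
$p\geq w_4\geq0.232/q>5.3q^{-3}$, contrary to (\ref{eq:pO}).
\end{pf}

\noindent
In the one remaining case we also use the third power of $g$.

\begin{lemma}\label{lem:two}
Assumption \ref{as} cannot hold with $D=5$ and $q=2$.
\end{lemma}
\begin{pf}
The constants are
\begin{gather*}
\alpha=\tfrac1{513},\quad\eps=\tfrac18,\quad\delta=\tfrac19,\quad
\nu_1=\tfrac{43}3,\quad\nu_4=\tfrac1{12},\quad\nu_5=\tfrac18,\quad
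L=\tfrac{1539}{43},\\
c_2^*=\tfrac{171}{86},\qquad c_3^*=\tfrac{513}{44},\qquad
c_4^*=\tfrac{285}8 .
\end{gather*}
So $c_2^*/\alpha\leq1020.04$ and $c_2^*c_3^*c_4^*/\alpha\leq423700$.

We begin by locating $\tau$ and $S$. If $\tau^2\geq21.3$ then
$\Omega\leq0.403$, contrary to (\ref{eq:m2}). If $\Omega\geq0.55$, then
Lemma \ref{lem:upper} with $\Omega_1=0.55$ has $a\geq0.8$ and
$a'\leq0.29$. By (\ref{eq:kappa}) it gives $\Omega\leq0.53$, which is
absurd. Therefore $16<\tau^2<21.3$. By Lemma \ref{lem:gram}(i),(iii) we
have $S-\tau^2\leq(L-\tau^2)/9$. So $16<S<23$ and
\begin{equation}\label{eq:range}
\tau^2\geq1.125S-4.48,\qquad\tau\geq0.13S+1.63 .
\end{equation}
The second inequality holds for $S\leq18.2$ because $\tau>4$. For
$18.2\leq S\leq23$ it follows from the first, by checking the endpoints
and using the concavity of the square root.

We now remove the square roots from Lemma \ref{lem:four}, using
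$2\sqrt{uv}\leq u+v$ for $u,v\geq0$. By (\ref{eq:w3}) and
$\tau^2<21.3$,
\[
c_3^*w_3/\tau^2\leq\tfrac{10}{33}-0.5w_4-0.47w_5 .
\]
Hence
\begin{align*}
\sqrt{c_3^*w_2w_3}/\tau&\leq0.4w_2+0.625c_3^*w_3/\tau^2\\
&\leq0.4(\Omega-\zeta)+0.1894-0.3125w_4-0.29w_5 .
\end{align*}
Lemma \ref{lem:gram}(iv) gives $\sqrt Z\leq\sqrt\zeta+0.0831$. So
\[
\sqrt{\zeta Z}\leq0.6\bigl(\zeta+0.0831\sqrt\zeta\,\bigr)
+(0.4\zeta+0.1Z)\leq1.3\zeta+0.1Z+0.0021 .
\]
Insert these bounds in (\ref{eq:key}). Using $\zeta=w_4/12+w_5/8$ and
Lemma \ref{lem:gram}(i), we find
\begin{equation}\label{eq:first}
0.4092-0.0299S+0.01117\tau^2\leq0.1Z-0.2375w_4 .
\end{equation}

The variance of $g^2+3g$ on $Y$ is nonnegative. This means that
\[
(f,g^4)\geq S^2+6\tau S-6(f,g^3)-9(S-\tau^2).
\]
By (\ref{eq:m3}) we have
$(f,g^3)\leq\tau+42.51+6\tau^2\bigl((\psi,C\psi)-Z\bigr)$. By Lemma
\ref{lem:gram}(ii) we have
$36\tau^2(\psi,C\psi)\leq35.93\tau^2+4(S-\tau^2)-S^2$. Since
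$\tau^2>16$, it follows that
\[
(f,g^4)\geq2S^2+6\tau(S-1)-13S-22.93\tau^2-255.06+576Z .
\]
On the other hand (\ref{eq:m4}) gives
\begin{align*}
(f,g^4)&\leq2.99+14.65(10.63+24\Omega)+81.5+1300w_4\\
&\leq591.14-9.82\tau^2+1300w_4 .
\end{align*}
Comparing the two bounds,
\begin{equation}\label{eq:second}
2S^2+6\tau(S-1)-13S-13.11\tau^2-846.2\leq1300w_4-576Z .
\end{equation}

Add $5500$ times (\ref{eq:first}) to (\ref{eq:second}). The resulting
right side is at most $0$, so
\[
2S^2+6\tau(S-1)-177.45S+48.32\tau^2+1404.4\leq0 .
\]
By (\ref{eq:range}) this implies $2.78S^2-114.09S+1178.1\leq0$. But the
discriminant of this quadratic is negative, since
$114.09^2<13017<13100<4\cdot2.78\cdot1178.1$. This is a contradiction.
\end{pf}

\begin{pf}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:reduce} it suffices to show that a $1$-intersecting
set $Y$ of size $n_1$ is a $1$-star. Let $f$ denote its characteristic
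vector. If $D$ is even then $1+\Lambda_1>0$. If $D$ is odd then $E_1f=0$
by Lemmas \ref{lem:seven}, \ref{lem:five}, \ref{lem:two}. In both cases
$1+\Lambda_j>0$ for $j\geq3$. So (\ref{eq:B}) forces $E_jf=0$ for all
$j\in J$, and $Y$ is a $1$-star by Lemma \ref{lem:B}.
\end{pf}

\section{Directions for further research}

We end with some questions that our arguments leave open.

\begin{problem}\rm
We made no attempt to optimize the bound $D\geq60t^3$ in Theorem
\ref{thm:t}. Find the exact range of $D$ for which the $t$-stars are the
largest $t$-intersecting sets. For $t=1$ the balls compete closely at
$D=5$, so they should be taken into account.
\end{problem}

\begin{problem}\rm
Find the analog of Theorem \ref{thm:t} for the symplectic and orthogonal
polar spaces. Our proof does not carry over, because it depends on the
parity condition in Lemma \ref{lem:odd}(i).
\end{problem}

\begin{problem}\rm
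Determine the largest subsets of given diameter in the Hermitean,
alternating, and quadratic forms graphs. For these graphs the whole
$q$-tetrahedron algebra acts on the standard module \cite{IT}. Can this
action be used to bound the diagonal blocks of the dual adjacency
matrices, which are absent from Corollary \ref{cor:tri}?
\end{problem}

\end{document}
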